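# Kolmogorov's problem for m-monotone functions with any number of prescribed derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babenko, Babenko and Kovalenko determined which numbers can be the uniform norms of $d$ prescribed derivatives of a function on a half-line whose derivatives are nonnegative up to the top order $r$. When nonnegativity is required only up to an order $m<r$, solutions were known for $m\ge r-2$ and $d\le4$. We solve the problem for every $m$ and every $d$ when the highest prescribed order exceeds $m$ and the others are below $m$. For $m\in\{r-2,r-1\}$ we obtain a minimal family of splines, and we also give a finite algebraic solution for arbitrary orders. This range is sharp: for $m\le r-3$, splines with finitely many knots fail already for three norms.

## 1. The problem and previous results

For $1\le m\le r$, let $X^{r,m}$ be the class of bounded functions $x$ on $(-\infty,0]$ such that $x^{(r-1)}$ is Lipschitz and $x,x',\dots,x^{(m)}\ge0$. Let $\|\cdot\|$ be the $L_\infty$ norm. Fix integers $0\le k_1<\dots<k_d\le r$, with $d\ge2$. A tuple $M=(M_{k_1},\dots,M_{k_d})$ of positive numbers is *admissible* if some $x\in X^{r,m}$ has $\|x^{(k_i)}\|=M_{k_i}$ for all $i$. Kolmogorov's problem is to describe the admissible tuples.

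The best previous results known to me are the following.

| Class | Orders | Reference |
|---|---|---|
| $m=r$ | arbitrary | Babenko, Babenko, Kovalenko [1] |
| $m=r-1$ | $(0,k,r)$ | Olovyanishnikov [3] |
| $m=r-1$ | $(0,k_2,k_3,r)$, $k_3<m$ | Kovalenko [4] |
| $m=r-2$ | $(0,k,r)$ | Subbotin, Chernykh [5]; Babenko, Babenko [6] |
| $m=r-2$ | $(0,k,r-1,r)$ | Yattselev [7] |
| $m=r-2$ | $(0,k_2,k_3,r)$, $k_3<m$ | Bondarenko, Kovalenko [8] |

The paper [2] treats arbitrary $d$ for two subclasses of $X^{r,r}$ by means of the Markov moment problem. For $m<k_d$, I know of no earlier solution with $d\ge5$, and none with $d\ge3$ and $k_d-m\ge3$.

The use of moment sets and of an index follows the Markov–Krein theory [9], which was connected with this problem in [2]. The difference here is that the density is both nonnegative and subject to a bound on a derivative. The accumulation of knots in Theorem 4 is analogous to the chattering found by Robbins [10] in control problems with third-order state constraints.

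## 2. Results

### Reduction to moments

Let $k_d>m$ and put $n=k_d-m$. Let $W$ be the set of integrable functions $g\ge0$ in $C^{n-1}[0,\infty)$ such that $g^{(n-1)}$ is 1-Lipschitz. Put
$$x_g(t)=\frac1{(m-1)!}\int_{-t}^\infty (s+t)^{m-1}g(s)\,ds .$$

Suppose $x\in X^{r,m}$ and $\|x^{(k_d)}\|=1$. For $k<m$, the function $x^{(k)}$ is nonnegative and nondecreasing. If $1\le k<m$, its limit at $-\infty$ is zero, since otherwise $x^{(k-1)}$ would become negative. Repeated integration gives
$$x=C+x_g,\qquad C\ge0,\qquad g(s)=x^{(m)}(-s)\in W,$$
and
$$\|x^{(k)}\|=C\delta_{k,0}+\frac1{(m-1-k)!}\int_0^\infty s^{m-1-k}g(s)\,ds\qquad(0\le k<m).\tag{1}$$
Conversely, $C+x_g\in X^{k_d,m}$ whenever $C\ge0$ and $g\in W$ has compact support.

Let $k_1,\dots,k_N$ be the prescribed orders below $m$. For $1\le i\le N$ put
$$\alpha_i=m-1-k_{N+1-i},\qquad c_i=\alpha_i!\,M_{k_{N+1-i}}/M_{k_d},$$
and put $\alpha_{N+1}=m$. Thus $0\le\alpha_1<\dots<\alpha_{N+1}$. Write
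$$\ell_i(g)=\int_0^\infty s^{\alpha_i}g(s)\,ds,\qquad \mathcal P_j=\operatorname{span}\{s^{\alpha_1},\dots,s^{\alpha_j}\}.$$
We say that $g$ *represents* $(c_1,\dots,c_j)$ if $\ell_i(g)=c_i$ for $i\le j$. A *knot* of $g$ is a point near which $g$ is not a polynomial.

### Every order of monotonicity

**Definition.** Let $p\ne0$ be a polynomial. A function $g\in W$ is a *$p$-spline* if there are $b>0$ and a finite measure $\mu\ge0$, carried by the zeros of $g$ in $[0,b]$, with the following properties. On $[b,\infty)$ we have $g=0$ and $p\ge0$. On $[0,b]$, the measure $\nu=p\,ds-\mu$ satisfies
$$\int s^j\,d\nu=0\qquad(0\le j<n),\tag{2}$$
$$\psi\,g^{(n)}=-|\psi|\ \text{ a.e.},\qquad\text{where }\ \psi(t)=\int_{(t,b]}\frac{(s-t)^{n-1}}{(n-1)!}\,d\nu(s).\tag{3}$$

We prove in Section 4 that $p$ determines $g$, that $|g^{(n)}|=1$ a.e. on $\{g>0\}$, and that the knots of $g$ have only finitely many accumulation points.

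**Theorem 1.** *Let $k_{d-1}<m<k_d\le r$, so that $N=d-1$. Define regular vectors recursively, calling $(c_1)$ regular if $c_1>0$.*

*(a) If $(c_1,\dots,c_j)$ is regular and $j\le N$, exactly one function $g_j$ represents it and is a $p$-spline for some $p\in\mathcal P_{j+1}$. We then call $(c_1,\dots,c_{j+1})$ regular if*
$$c_{j+1}>\ell_{j+1}(g_j).$$

*(b) If $(c_1,\dots,c_N)$ is regular, then $M$ is admissible.*

*(c) Otherwise, let $j<N$ be the largest index for which $(c_1,\dots,c_j)$ is regular. Then $M$ is admissible if and only if $k_d=r$ and*
$$c_i=\ell_i(g_j)\qquad(j<i\le N).$$
*When $k_1=0$, the last of these equalities is replaced by $c_N\ge\ell_N(g_j)$.*

### A minimal family for n = 1, 2

For $n\in\{1,2\}$, let $\mathcal S$ consist of the nonzero, compactly supported $\phi\in W$ that have finitely many knots and satisfy $|\phi^{(n)}|=1$ a.e. on $\{\phi>0\}$.

Put $u=(-1)^n\phi^{(n)}$. An *arc* is a maximal open interval on which $u=-1$ a.e. It is a rising segment if $n=1$ and a concave parabolic piece if $n=2$. Let $q$ be the number of arcs. Put $\varepsilon=1$ if $\phi(0)>0$ and $u(0+)=1$, and $\varepsilon=0$ otherwise. Define
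$$\operatorname{ind}\phi=2q+\varepsilon .$$
For example, if $n=1$, the members of $\mathcal S$ are the functions $\max_i(h_i-|s-t_i|)_+$. A peak at $t_i>0$ counts twice, and a peak at $0$ counts once.

**Theorem 2.** *In Theorem 1, suppose that $n\in\{1,2\}$.*

*(a) The function $g_j$ is the unique member of $\mathcal S$ of index at most $j$ that represents $(c_1,\dots,c_j)$. Its index equals $j$.*

*(b) If $k_d=r$, every admissible tuple is realized by exactly one function in the following family, in which $L>0$ and $\phi\in\mathcal S$:*

- *$Lx_\phi$, with $\operatorname{ind}\phi\le d-1$;*
- *only when $k_1=0$, also $C+Lx_\phi$, with $C>0$ and $\operatorname{ind}\phi\le d-3$.*

*(c) Let $\phi\in\mathcal S$ have index at most $j\le N$. Suppose that $f\in W$, $f\ne\phi$, and $\ell_i(f)=\ell_i(\phi)$ for $i\le j$. Then $\operatorname{ind}\phi=j$, and for every $\beta\ge0$ outside $\{\alpha_1,\dots,\alpha_j\}$,*
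$$(-1)^{\#\{i\le j:\ \alpha_i>\beta\}}\int_0^\infty s^\beta(f-\phi)\,ds>0 .$$

By (1), part (c) gives sharp alternating bounds for the unprescribed norms of order below $m$. Theorems 1 and 2 thus carry the recursive criterion, the generating family and the comparison inequalities of [1] over to the larger classes $X^{r,r-1}$ and $X^{r,r-2}$. The case $d=4$, $k_1=0$, $k_4=r$ is that of [4, 8].

### Arbitrary orders, and the limit of finite splines

**Theorem 3.** *Let $m\in\{r-2,r-1\}$, and let the orders be arbitrary. Put $S=3d$ if $m=r-1$ and $S=7d$ if $m=r-2$. If $k_d=r$, then $M$ is admissible if and only if it is realized by a member of $X^{r,m}$ of the form*
$$C+\frac{M_r}{r!}\sum_{i=1}^S\sigma_i\big[(t+a_i)_+^r-(t+a_{i-1})_+^r\big],\tag{4}$$
*where $0=a_0\le\dots\le a_S$ and $\sigma_i\in\{-1,0,1\}$.*

*Whether or not $k_d=r$, the admissible set is described by a finite Boolean combination of polynomial inequalities with integer coefficients. This description is computable from $r$, $m$ and the orders.*

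**Theorem 4.** *Let $0\le k<l<m\le r-3$. The inequality*
$$\|x^{(l)}\|\le K\,\|x^{(k)}\|^{\frac{r-l}{r-k}}\|x^{(r)}\|^{\frac{l-k}{r-k}},\qquad x\in X^{r,m},$$
*with the best constant $K$ has a nonconstant extremal function. This function is unique up to $x(t)\mapsto Lx(\lambda t)$, with $L,\lambda>0$, and an additive constant when $k>0$. It has infinitely many knots.*

*Consequently, if $m\le r-3$ and the prescribed orders include $r$ and two orders below $m$, some admissible tuple is realized by no spline with finitely many knots.*

**Scope.** For $m\le r-3$, the problem is solved only under the hypothesis $k_{d-1}<m<k_d$. For $n\ge3$, the functions $g_j$ are characterized implicitly by (2) and (3), and the thresholds $\ell_{j+1}(g_j)$ are limits of explicit linear programs (Section 5). The bound $S$ in Theorem 3 is not claimed to be optimal.

## 3. Compact support and moment sets

For $g\in W$ put $\rho(t)=\max_{0\le j<n}|g^{(j)}(t)|^{1/(n-j)}$.

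**Lemma 5.** *There are constants $0<\kappa\le1\le\Lambda$, depending only on $n$, such that the following hold for all $g\in W$ and $t\ge0$, with $\rho=\rho(t)$.*

*(a) $\int_t^{t+\rho}g\ge\kappa\rho^{n+1}$. In particular, $\rho(t)\to0$ as $t\to\infty$.*

*(b) There is $g^{[t]}\in W$ that equals $g$ on $[0,t]$, vanishes on $[t+\Lambda\rho,\infty)$, and satisfies $|(g^{[t]})^{(j)}|\le\Lambda\rho^{n-j}$ on $[t,\infty)$ for $0\le j<n$.*

*Proof.* If $\rho=0$, continue $g$ by zero after $t$. Otherwise, replace $g$ by $\rho^{-n}g(t+\rho s)$, so that $t=0$ and $\rho=1$. Let $Q$ be the Taylor polynomial of $g$ at $0$ of degree $n-1$. Then $\max_j|Q^{(j)}(0)|=1$ and $|g-Q|\le s^n/n!$.

(a) Equivalence of norms on polynomials gives $\int_0^\delta|Q|\ge\kappa_0\delta^n$ for $0<\delta\le1$, where $\kappa_0>0$ depends only on $n$. Hence $\int_0^\delta g\ge\kappa_0\delta^n-\delta^{n+1}$. Fix a small $\delta$.

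(b) The polynomial $U=Q+s^n/n!$ satisfies $U\ge g\ge0$ on $[0,\infty)$. Choose $R$, depending only on $n$, such that $U^{(j)}(R)>0$ for $j<n$. The Taylor polynomial $P$ of $U$ at $R$ of degree $n-1$ is then positive on $[R,\infty)$, and its coefficients are bounded in terms of $n$.

Fix a smooth function $\chi\ge0$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. By Leibniz's rule, the $n$th derivative of $P(s)\chi((s-R)/L)$ is $O_n(1/L)$ on $[R,\infty)$. Fix $L=L(n)$ so that this derivative is at most $1$ in modulus. Take $U$ on $[0,R]$ and this product on $[R,\infty)$. ∎

For Theorem 3 we need additional constraints. Given $J\subset\{0,\dots,n-1\}$, points $\tau_j\ge0$ and numbers $v_j\ne0$, let
$$V=\{g\in W:\ g^{(j)}(\tau_j)=v_j,\ \ \|g^{(j)}\|\le|v_j|\ \text{ for }j\in J\}.\tag{5}$$
This set is convex, and we assume it is nonempty. The choice $J=\emptyset$ gives $W$.

If $g\in V$, Lemma 5 shows that $g^{[t]}\in V$ for large $t$. For $\alpha\ge0$ and large $t$, it also gives
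$$\int_t^\infty s^\alpha g^{[t]}\le(2t)^\alpha\Lambda^2\rho(t)^{n+1}\le2^\alpha\Lambda^2\kappa^{-1}\int_t^\infty s^\alpha g.\tag{6}$$
Thus each finite moment of $g$ is the limit of the corresponding moments of $g^{[t]}$.

Let $p\neq 0$ be a polynomial. Call $g\in V$ *$p$-extremal in $V$* if it minimizes $\int pf$ among the $f\in V$ with $\int|p|f<\infty$. By (6), it suffices to compare with compactly supported $f$.

**Lemma 6.** *If $\int pf$ is bounded below on the compactly supported members of $V$, then $p$ has positive leading coefficient. Every $p$-extremal function in $V$ has compact support.*

*Proof.* Suppose the leading coefficient is negative. To a compactly supported member of $V$, add many disjoint, distant translates of a fixed small bump. This makes $\int pf$ arbitrarily negative.

Now let $g$ be $p$-extremal, and put $H(t)=\int_t^\infty g$. For large $t$, the polynomial $p$ is positive and nondecreasing on $[t,\infty)$, with $p(t+1)\le2p(t)$. Also $\Lambda\rho(t)\le1$ and $g^{[t]}\in V$. Hence
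$$p(t)H(t)\le\int_t^\infty pg\le\int_t^\infty pg^{[t]}\le2p(t)\Lambda^2\rho(t)^{n+1}.$$
With Lemma 5(a), this gives
$$H(t+\rho(t))\le\Big(1-\frac{\kappa}{2\Lambda^2}\Big)H(t),\qquad \rho(t)\le(H(t)/\kappa)^{1/(n+1)}.$$
Take $t_0$ large and put $t_{i+1}=t_i+\rho(t_i)$. Both $H(t_i)$ and $\rho(t_i)$ tend to zero geometrically. So the $t_i$ have a finite limit, and $H$ vanishes there. ∎

Let $K_j\subset\mathbb R^j$ be the convex set of vectors represented by members of $V$. We allow $j=0$, when $K_0=\mathbb R^0$ is its own interior.

**Lemma 7.**

*(a) If $c\in K_j\setminus\operatorname{int}K_j$, there is a nonzero $p\in\mathcal P_j$ such that every member of $V$ representing $c$ is $p$-extremal.*

*(b) If $c\in\operatorname{int}K_j$ and $j\le N$, then $\ell_{j+1}$ attains a finite minimum $\gamma(c)$ on the members of $V$ representing $c$. Moreover, $(c,y)\in\operatorname{int}K_{j+1}$ if and only if $y>\gamma(c)$.*

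*(c) For $j\le N$, every $c\in K_j$ is represented by a $p$-extremal function with $p\in\mathcal P_{j+1}$.*

*Proof.* (a) Take a supporting hyperplane at $c$.

(b) The vectors represented by compactly supported members of $V$ form a convex set. By (6) it is dense in $K_j$, so it contains $\operatorname{int}K_j$. Thus the infimum $\gamma(c)$ is finite.

Along a minimizing sequence, the Taylor polynomials $Q$ at $0$ of degree $n-1$ are bounded, because $\int_0^1s^{\alpha_{j+1}}|Q|$ is bounded. By Arzelà–Ascoli, a subsequence converges locally in $C^{n-1}$. By Fatou's lemma, the limit $g$ belongs to $V$ and has $\ell_{j+1}(g)\le\gamma(c)$. The contribution of $[T,\infty)$ to each lower moment is uniformly $O(1/T)$, so $g$ represents $c$.

Clearly $(c,y)$ is not an interior point if $y\le\gamma(c)$. Suppose $y>\gamma(c)$ and $(c,y)\notin\operatorname{int}K_{j+1}$. Separation gives a nonzero $p=\sum_{i\le j+1}\lambda_is^{\alpha_i}$ with
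$$\int pf\ge\sum_{i\le j}\lambda_ic_i+\lambda_{j+1}y$$
for all $f\in V$ with $\ell_{j+1}(f)<\infty$. Lemma 6 gives $\lambda_{j+1}\ge0$, and the choice $f=g$ gives $\lambda_{j+1}\le0$. By density, the nonzero functional $(\lambda_1,\dots,\lambda_j)$ then supports $K_j$ at the interior point $c$. This is impossible.

(c) Apply (a) to $c$, or to $(c,\gamma(c))$ if $c$ is an interior point. ∎

## 4. The extremal functions in W

We use the convex Lagrange multiplier theorem [11, §8.3] in the following form. Let $\mathcal D\subset C[0,b]$ be convex and contain a strictly positive function. Suppose $g$ minimizes a linear functional $F$ on $\{f\in\mathcal D:f\ge0\}$. Then there is a finite measure $\mu\ge0$ such that $\int g\,d\mu=0$ and $g$ minimizes $F(f)-\int f\,d\mu$ on $\mathcal D$.

**Proposition 8.** *A function $g$ is $p$-extremal in $W$ if and only if it is a $p$-spline. In that case, any $b>0$ such that $g=0$ on $[b,\infty)$ can be used in the definition.*

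*Proof.* Let $\mathcal D$ consist of the $f\in C^{n-1}[0,b]$ for which $f^{(n-1)}$ is 1-Lipschitz. If (2) holds, Taylor's formula gives
$$\int f\,d\nu=\int_0^b\psi f^{(n)}\qquad(f\in\mathcal D).\tag{7}$$
Hence, if $g$ is a $p$-spline and $f\in W$,
$$\int_0^\infty pf\ge\int f\,d\nu\ge-\int_0^b|\psi|=\int g\,d\nu=\int_0^\infty pg .$$

Conversely, let $g$ be $p$-extremal. By Lemma 6 it vanishes on some $[b,\infty)$. Adding small bumps beyond $b$ shows that $p\ge0$ there.

We claim that $\int_0^bpf\ge\int_0^bpg$ for all nonnegative $f\in\mathcal D$. By adding a constant and letting it tend to zero, we may assume $f>0$. For small $\eta>0$, continue $f$ past $b$ by its Taylor polynomial times a cutoff. This gives $\tilde f\ge0$ with $\tilde f^{(n-1)}$ Lipschitz, with $\tilde f\le2f(b)$ on $[b,b+\eta]$, and with $\tilde f=0$ beyond $b+\eta$.

Since $g=0$ beyond $b$, we have $(1-\delta)g+\delta\tilde f\in W$ for small $\delta>0$. Therefore $\int p\tilde f\ge\int pg$. Letting $\eta\to0$ proves the claim.

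The multiplier theorem now provides a measure $\mu$, carried by the zeros of $g$, such that $g$ minimizes $\int f\,d\nu$ on $\mathcal D$. The set $\mathcal D$ is invariant under adding polynomials of degree less than $n$, so (2) holds. In (7), $f^{(n)}$ can be any measurable function of modulus at most $1$, so (3) follows. ∎

In the sense of distributions on $(0,b)$, we have
$$(-1)^n\psi^{(n)}=p-\mu.\tag{8}$$

**Corollary 9.** *For each $p$ there is at most one $p$-spline $g$. It satisfies $|g^{(n)}|=1$ a.e. on $\{g>0\}$, and its knots have only finitely many accumulation points.*

*Proof.* By (8), $\psi$ is a nonzero polynomial on each component of $\{g>0\}$. By (3), each component contains finitely many knots, and $|g^{(n)}|=1$ a.e. on it.

If $f$ and $g$ are $p$-extremal, so is $h=(f+g)/2$. On $\{h>0\}$, the equality $|h^{(n)}|=1$ forces $f^{(n)}=g^{(n)}$ a.e. On $\{h=0\}$ both functions vanish, so both $n$th derivatives vanish a.e. Thus $f-g$ is a compactly supported polynomial, and $f=g$.

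Let $z$ be an accumulation point of knots. Every neighbourhood of $z$ meets infinitely many components of $\{g>0\}$. So $g$ does not vanish identically near $z$, and its zeros accumulate at $z$. By Rolle's theorem, $g^{(j)}(z)=0$ for $j<n$.

Suppose there are infinitely many such points. Then three of them, $z<z'<z''$, lie in an open interval $I\subset(0,b)$ containing no zero of $p$. If $p>0$ on $I$, replacing $g$ by zero on $[z,z'']$ decreases $\int pg$. If $p<0$ on $I$, then $\psi^{(n-1)}$ is strictly monotone there by (8). Hence $\psi$ has at most $n$ zeros in $I$, and $g$ has finitely many knots in $I$ by (3). Both cases are contradictions. ∎

## 5. Proof of Theorem 1

Take $V=W$ and normalize $M_{k_d}=1$. The dilation $g(s)\mapsto\lambda^ng(s/\lambda)$ preserves $W$, so $K_1=[0,\infty)$.

**(a)** Let $c\in\operatorname{int}K_j$. The minimizers in Lemma 7(b) represent the boundary point $(c,\gamma(c))$. By Lemma 7(a), they are all $p$-extremal for one $p\in\mathcal P_{j+1}$. By Proposition 8 and Corollary 9, the minimizer is unique and is a $p$-spline.

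Conversely, suppose a $p$-spline with $p\in\mathcal P_{j+1}$ represents $c$. Since $c$ is an interior point, the coefficient of $s^{\alpha_{j+1}}$ in $p$ is nonzero. By Lemma 6 it is positive, so this spline is the minimizer.

Induction using Lemma 7(b) now shows that the regular vectors are exactly the interior points of the sets $K_j$. Here we use that an interior point of $K_{j+1}$ projects to an interior point of $K_j$. This proves (a), with $\ell_{j+1}(g_j)=\gamma(c_1,\dots,c_j)$.

**(b)** If $k_d=r$, take $x_{g_N}$. It has the required norms by (1) and Corollary 9.

Let $k_d<r$. Fix a smooth probability density $\eta$ supported in $(0,1)$. If $g\in W$ has compact support, the functions $\int g(s+\delta t)\eta(t)\,dt$ are smooth, compactly supported members of $W$. Their moments tend to those of $g$ as $\delta\to0$. By convexity and density, the interior point $(c_1,\dots,c_N)$ is therefore represented by a smooth, compactly supported $f\in W$.

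Choose $s_0>0$ with $f(s_0)>0$, and put
$$h(s)=\delta^{n-1/2}\eta^{(m)}\big((s-s_0)/\delta\big).$$
The moments of $h$ of order below $m$ vanish. For small $\delta$ we have $f+h\ge0$ and $\|(f+h)^{(n)}\|>1$. Choose $\theta\in[0,1]$ with $\|(f+\theta h)^{(n)}\|=1$. Then $x_{f+\theta h}\in X^{r,m}$ realizes $M$.

**(c)** Suppose $C+x_g$ realizes $M$. By (1), $g$ represents $(c_1,\dots,c_j)$, and
$$\ell_{j+1}(g)\le c_{j+1}\le\ell_{j+1}(g_j).$$
Uniqueness of the minimizer gives $g=g_j$, and (1) yields the stated conditions on the $c_i$.

The derivative $g_j^{(n)}$ has values in $\{0,\pm1\}$ a.e. It vanishes near infinity but not identically, so it is not continuous. Hence $k_d=r$.

Conversely, under the stated conditions, $C+x_{g_j}$ realizes $M$ for a suitable $C\ge0$. ∎

**Computing the thresholds.** Let $B_n$ be the cardinal B-spline of degree $n$ supported on $[0,n+1]$. For a positive integer $T$, consider the functions
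$$f(s)=\sum_{k=0}^{T^2}a_kB_n(Ts-k+n),\qquad a_k\ge0,\quad|\Delta^na_k|\le T^{-n}\quad(k\ge0),$$
where $a_k=0$ for $k>T^2$ and $\Delta$ is the forward difference. They belong to $W$, because $f^{(n)}=T^n\Delta^na_k$ on $(k/T,(k+1)/T)$. Minimizing $\ell_{j+1}(f)$ over those $f$ that represent a regular vector $c\in\mathbb R^j$ is a finite linear program. Its value is at least $\gamma(c)$ and tends to $\gamma(c)$ as $T\to\infty$.

To see this, let $y>\gamma(c)$. Enclose $(c,y)$ in the interior of a simplex whose vertices are represented by compactly supported functions $g\in W$. For large $T$, the coefficients $a_k=g(k/T)$ satisfy the constraints, and the moments of the resulting functions converge to those of $g$. So for all large $T$, a convex combination of these functions represents $(c,y)$.

## 6. Proof of Theorem 3

**Lemma 10.** *Let $n\le2$, and let $g$ be $p$-extremal in $V$. Let $I\subset(0,\infty)$ be a bounded open interval containing no zero of $p$ and no $\tau_j$. Then $g|_I$ consists of at most $4n-1$ polynomial pieces, and on each of them $g^{(n)}\in\{0,\pm1\}$.*

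*Proof.* Let $A$ and $B$ be the bounds on $\|g\|$ and $\|g'\|$ imposed in (5), taken to be $\infty$ if absent.

Suppose first that $p>0$ on $I$. Let $[a,b]\subset I$ be an interval on which $g>0$. We shall construct $f\le g$ on $[a,b]$ with $|f^{(n)}|\le1$ and $|f'|\le B$, whose derivatives of orders $0,\dots,n-1$ agree with those of $g$ at $a$ and $b$. For small $\delta>0$, replacing $g$ by $g+\delta(f-g)$ on $[a,b]$ then gives a member of $V$. So extremality forces $f=g$.

For $n=1$, take
$$f(s)=\max\{g(a)-(s-a),\ g(b)-(b-s)\}.$$
Its successive slopes form a subsequence of $(-1,1)$.

For $n=2$, put
$$w_-(s)=\max\{-B,\ g'(a)-(s-a),\ g'(b)-(b-s)\},$$
$$w_+(s)=\min\{B,\ g'(a)+(s-a),\ g'(b)+(b-s)\},$$
$$w_\theta(s)=\max\{w_-(s),\ \min\{s-\theta,\ w_+(s)\}\}.$$
We have $w_-\le g'\le w_+$, with equality at $a$ and $b$. By continuity, we can choose $\theta$ with $\int_a^bw_\theta=\int_a^bg'$. Since $s-\theta-g'(s)$ is nondecreasing, $w_\theta-g'$ is first nonpositive and then nonnegative. Hence $f(s)=g(a)+\int_a^sw_\theta$ has the required properties.

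The function $w_\theta$ follows first $w_-$, then $s-\theta$, then $w_+$. So the successive values of $f''$ form a subsequence of $(-1,0,1,0,-1)$.

By exhaustion, $g^{(n)}$ follows these patterns on every component of $I\cap\{g>0\}$. This proves the assertion if $g$ has no zero in $I$.

At a zero in $I$, all derivatives of $g$ of order less than $n$ vanish, because $g\ge0$ and $n\le2$. Between two such zeros we may replace $g$ by zero, so by extremality the zeros form an interval or a point. There are thus at most two components of $I\cap\{g>0\}$. For $n=1$, each is a single linear piece. For $n=2$, the piece adjacent to the zero set has $g''=1$, so each component has at most three pieces. The total is at most $4n-1$.

If $p<0$ on $I$, apply the same argument on $I$ to $A-g$. When $A=\infty$, use $-g$; there is then no contact set to consider. All modifications now increase $g$, so they preserve $g\ge0$. ∎

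Let $k_d=r$, normalize $M_r=1$, and suppose $C+x_{g_0}$ realizes $M$. Put $J=\{k_i-m:\ m\le k_i<r\}$, so that $N+|J|=d-1$. By Lemma 5(a), for each $j\in J$ the norm $\|g_0^{(j)}\|$ is attained at some point $\tau_j$. Define $V$ by (5), with $v_j=g_0^{(j)}(\tau_j)$.

By Lemma 7(c), there is a $p$-extremal $g\in V$, with $p\in\mathcal P_{N+1}$, that has the same first $N$ moments as $g_0$. By Lemma 6 it is supported in some $[0,b]$. By Descartes' rule of signs, $p$ has at most $N$ positive zeros. These zeros and the points $\tau_j$ split $(0,b)$ into at most $d$ intervals.

By Lemma 10, $C+x_g$ has the form (4) with $S=(4n-1)d$. Its prescribed norms of order below $r$ are correct by (1) and (5). Also $\|g^{(n)}\|=1$, because $g$ is nonzero and compactly supported and $g^{(n)}\in\{0,\pm1\}$. This proves the first assertion, whose converse is trivial.

For each of the finitely many choices of the $\sigma_i$, consider the statement that some function (4) lies in $X^{r,m}$ and has norms $M$. It is a first-order formula over the reals with rational coefficients. The Tarski–Seidenberg theorem [12] converts any such formula, effectively, into a finite Boolean combination of polynomial inequalities.

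If $k_d<r$, adjoin the order $r$ and eliminate $M_r>0$ as well. This is legitimate because a nonconstant bounded function has $\|x^{(r)}\|>0$. ∎

## 7. Proof of Theorem 2

**Lemma 11.** *Let $n\le2$, and let $\phi\ne0$ be a $p$-spline. Then $\phi\in\mathcal S$, and $p$ has at least $\operatorname{ind}\phi$ sign changes on $(0,\infty)$.*

*Proof.* Lemma 10 and Corollary 9 give $\phi\in\mathcal S$. Take $b=\max\operatorname{supp}\phi$, and let $(a_i,b_i)$, $1\le i\le q$, be the arcs in increasing order. The last piece of $\phi$ is $(b-s)^n/n!$, so every $b_i<b$.

We show that $p$ takes, in order, $q$ pairs of values with signs $(+,-)$, and that $p<0$ just to the right of $0$ if $\varepsilon=1$. Since $p>0$ near infinity, this gives $2q+\varepsilon$ sign changes.

*Case $n=1$.* By (2), $\psi(0)=\mu(\{0\})\ge0$. For $t<t'$,
$$\psi(t)-\psi(t')\le\int_t^{t'}p,$$
with equality if $\phi>0$ on $[t,t']$.

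Near a peak $b_i$, the function $\psi$ is a nonzero polynomial. By (3), it is negative to the left of $b_i$ and positive to the right. Choose $y_i<b_i<z_i$ close to $b_i$, and put $z_0=0$. Then
$$\int_{z_{i-1}}^{y_i}p>0,\qquad\int_{y_i}^{z_i}p<0,$$
which gives the $q$ pairs. If $\varepsilon=1$, then $\psi(t)=-\int_0^tp\ge0$ for small $t$, so $p<0$ just to the right of $0$.

*Case $n=2$.* Now $\psi$ is continuous. By (2), $\psi(0)=0$ and $\psi'(0+)=-\mu(\{0\})\le0$. By (3), $\psi\ge0$ on the arcs and $\psi\le0$ elsewhere. So $\psi$ vanishes at the ends of every arc.

On an arc we have $\phi>0$ and $\psi''=p$. There $\psi$ cannot be strictly convex, so $p$ takes a negative value.

Between consecutive arcs, and on $(0,a_1)$ if $a_1>0$, the function $\psi$ cannot be strictly concave. Since $\psi''\le p$ by (8), $p$ takes a positive value on each of these intervals.

If $a_1=0$, then $p>0$ just to the right of $0$. Otherwise strict concavity, together with $\psi(0)=0$ and $\psi'(0+)\le0$, would make $\psi$ negative at the start of the first arc. We have now found the $q$ pairs.

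Finally, let $\varepsilon=1$. Then $\mu$ vanishes near $0$, so $\psi(0)=\psi'(0)=0$ and $\psi''=p$ near $0$. Since $\psi\le0$ there, $p<0$ just to the right of $0$. ∎

**Proof of (c).** Put $h=f-\phi$. The set $\{h<0\}$ is bounded, relatively open in $[0,\infty)$, and contained in $\{\phi>0\}$.

On an arc, $h$ is nonincreasing if $n=1$ and convex if $n=2$. So each arc meets at most one component of $\{h<0\}$.

On a component that meets no arc, $u=1$ a.e. There $h$ is nondecreasing if $n=1$ and concave if $n=2$, so it cannot vanish at both ends. Such a component must therefore contain $0$, and then $\varepsilon=1$.

It follows that the components have at most $2q+\varepsilon$ endpoints in $(0,\infty)$. Discarding the endpoints shared by two components leaves points $0<z_1<\dots<z_e$ such that
$$e\le\operatorname{ind}\phi\le j,\qquad h(s)\prod_{i=1}^e(s-z_i)\ge0\quad(s>0).$$

Given any $e+1$ distinct nonnegative exponents, some nonzero combination $P$ of the corresponding powers vanishes at all the $z_i$. By Descartes' rule, these are its only positive zeros, they are simple, and the coefficients of $P$ are nonzero and alternate in sign. Taking the top coefficient positive, we obtain $\int Ph>0$.

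If $e<j$, the exponents $\alpha_1,\dots,\alpha_{e+1}$ contradict the equality of moments. Hence $e=\operatorname{ind}\phi=j$. The exponents $\alpha_1,\dots,\alpha_j,\beta$ now give the stated inequality. The integral may be $+\infty$ when $\beta>\alpha_j$.

**Proof of (a).** By Lemma 7(c), Lemma 11 and Descartes' rule, every nonzero $c\in K_j$ is represented by some $\phi\in\mathcal S$ of index at most $j$. Two distinct such splines would contradict (c), applied in both directions with $\beta=m$.

If $c$ is regular, this spline is $g_j$, again by Lemma 11. By Lemma 7(b), a regular vector also has other representing functions. So (c) gives $\operatorname{ind}g_j=j$.

**Proof of (b).** Necessarily $L=M_r$. We have just shown that the first type of function realizes each tuple with $(c_1,\dots,c_N)\in K_N$ exactly once.

By Theorem 1, the remaining admissible tuples have $k_1=0$ and are realized by $C+Lx_{g_j}$, with $C>0$ and $j\le N-2=d-3$.

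Conversely, by (c), a spline $\phi\in\mathcal S$ of index at most $N-2$ is the only member of $W$ with its first $N-1$ moments. So for $C>0$, the norms of $C+Lx_\phi$ give a vector outside $K_N$, and they determine $\phi$ and $C$. ∎

## 8. Proof of Theorem 4

Apply Section 5 to the orders $(k,l,r)$, so that $n=r-m\ge3$. Let $g$ be the unique minimizer of $\ell_2$ on $\{f\in W:\ell_1(f)=1\}$. Dilation multiplies $\ell_1$ by $\lambda^{r-l}$ and $\ell_2$ by $\lambda^{r-k}$. Therefore
$$\ell_2(f)\ge\ell_2(g)\,\ell_1(f)^{(r-k)/(r-l)}$$
for $f\in W$ with finite moments. For $f\neq 0$, equality holds exactly for the dilates of $g$. By (1), this proves existence and the stated uniqueness of the extremal function.

The function $g$ is a $p$-spline for some $p\in\mathcal P_2$ with positive leading coefficient. Comparison with the zero function shows that $p$ takes negative values on $(0,\infty)$. Hence $p(s)$ has the sign of $s-a$ on $(0,\infty)$ for some $a>0$. Take $b=\max\operatorname{supp}g$ in Proposition 8. Then $b\ge a$.

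*Step 1: $g$ has a zero in $(a,b)$.* Put $h(s)=(s-a)(s-b)$. Then $ph<0$ a.e. on $(0,b)$. Since $n\ge3$, condition (2) applies to $h$ and gives
$$\int h\,d\mu=\int_0^bph<0.$$
As $h\ge0$ outside $(a,b)$, we conclude that $\mu((a,b))>0$. The measure $\mu$ is carried by the zeros of $g$, which proves the claim.

*Step 2: $g$ has no last zero in $(a,b)$.* Suppose that $z\in(a,b)$, $g(z)=0$, and $g>0$ on $(z,b)$. For $z<t<b$,
$$\frac{(n-1)!\,\psi(t)}{(b-t)^{n-1}}=\int_t^b\Big(\frac{s-t}{b-t}\Big)^{n-1}p(s)\,ds-\mu(\{b\}).$$
The right side is strictly decreasing in $t$. By (3), $g^{(n)}=\pm1$ changes sign at most once on $(z,b)$. All derivatives of $g$ of order less than $n$ vanish at $b$. So for some $y\in[z,b)$,
$$g(s)=\frac{(b-s)^n}{n!}\left[1-2\Big(\frac{(y-s)_+}{b-s}\Big)^n\right]\qquad(z\le s<b).$$
The equality $g(z)=0$ forces $y>z$. The bracket then has nonzero derivative at $z$, so $g'(z)\ne0$. This is impossible at an interior zero of a nonnegative $C^1$ function.

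The zeros of $g$ therefore accumulate at $b$ from the left. Since $b$ is the end of the support, $g$ is not a polynomial on any interval $(b-\delta,b)$. So $g$, and hence $x_g$, has infinitely many knots.

Finally, take any system of orders containing $k,l,r$, and let $M$ be the corresponding norms of $x_g$. Every function realizing $M$ is extremal in the inequality, so it has infinitely many knots. ∎

## References

1. V. Babenko, Yu. Babenko, O. Kovalenko, *Kolmogorov's problem on the class of multiply monotone functions*, Adv. Math. 280 (2015); arXiv:1308.5268.
2. V. Babenko, Yu. Babenko, O. Kovalenko, *Kolmogorov's problem for completely and multiply monotone functions and the Markov moment problem*, arXiv:1509.05073.
3. V. M. Olovyanishnikov, *On inequalities between upper bounds of consecutive derivatives on a half-line*, Uspekhi Mat. Nauk 6:2 (1951), 167–170.
4. O. V. Kovalenko, *Kolmogorov problem on the class of multiply monotone functions*, Trans. Inst. Math. NAS Ukraine 10:1 (2013), 140–147; arXiv:1401.2923.
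5. Yu. N. Subbotin, N. I. Chernykh, *Inequalities for derivatives of monotone functions*, in: Approximation of Functions. Theoretical and Applied Aspects, 2003, 199–211.
6. V. Babenko, Yu. Babenko, *The Kolmogorov inequalities for multiply monotone functions defined on a half-line*, East J. Approx. 11 (2005), 169–186.
7. M. L. Yattselev, *Inequality between four upper bounds of consecutive derivatives on a half-line*, Visnyk Dnipropetrovsk Univ., Matematyka, no. 4, 106–111.
8. A. R. Bondarenko, O. V. Kovalenko, *On the dependence of the norm of a multiply monotone function on the norms of its derivatives*, Ukr. Mat. Zh. 70 (2018), 867–875.
9. M. G. Krein, A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, AMS, 1977.
10. H. Robbins, *Junction phenomena for optimal control with state-variable inequality constraints of third order*, J. Optim. Theory Appl. 31 (1980), 85–99.
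11. D. G. Luenberger, *Optimization by Vector Space Methods*, Wiley, 1969.
12. S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
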